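\documentclass[twocolumn,secnumarabic,amssymb,nobibnotes,aps,prd]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\begin{document}

\title{Sharp bounds on the effect of entanglement in gravitational photon-photon scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exact range of the tree-level cross section for gravitational photon-photon scattering is determined for all polarization states of given concurrence and for any detector geometry. Entanglement never raises the cross section above the values reached by separable states, but it can lower it below all of them. For two photons this suppression can be complete. For two beams with $N\ge3$ photons in total, the largest relative suppression is determined to within two percent: it never exceeds $1/125$, and it falls as $1/N$. For wave packets, the contribution of entanglement to the leading-order momentum transfer decays faster than any power of the impact parameter. The two-photon bounds are extended to every parity-conserving interaction. In Quantum Electrodynamics, unlike in gravity, entanglement is found to give a true enhancement.
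\end{abstract}

\maketitle

\section{Introduction}

Whether a system gravitates differently because its parts are entangled is one of the simplest questions that involve both quantum theory and gravity. For light, it can be answered by a calculation in Perturbative Quantum Gravity (PQG). R\"atzel, Wilkens and Menzel \cite{RWM1} considered superpositions of two product states of orthogonal linear polarizations. They found that the symmetric Bell state scatters up to twice as strongly as these product states, and that the anti-symmetric Bell state scatters less. The extension to general polarization states was left open in \cite{RWM2}, and the extension to wave packets in \cite{RWM1}. The first is essential, because an effect can be attributed to entanglement only if no separable state reproduces it.

In this article, we carry out both extensions and also go beyond two photons. First, we write the cross section as an operator on the polarization states. Next, we find its exact range at fixed concurrence, Eq.~(\ref{eq:main}). This shows that the suppression found in \cite{RWM1} is a true effect of entanglement, while the enhancement is not. We then bound the effect for arbitrary photon numbers, Eq.~(\ref{eq:beams}). After a comparison with Quantum Electrodynamics (QED), we give the exact bounds for a general interaction, Eq.~(\ref{eq:general}). Finally, we interpret the results in terms of interference and show that entanglement does not contribute to the long-range force at leading order, Eq.~(\ref{eq:decay}).

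\section{Photon-photon scattering}

We set $\hbar$ and the speed of light to one. Two photons with momenta $p_1,p_2$ scatter into $p_3,p_4$. In the center of momentum frame, each has the energy $E$, and $\theta$ is the scattering angle. We abbreviate
\begin{equation}
 c=\cos\theta\,,\quad x=\cos^2\frac{\theta}{2}\,,\quad y=\sin^2\frac{\theta}{2}\,,
\end{equation}
so that the Mandelstam variables are $s=4E^2$, $t=-sy$ and $u=-sx$. The polarization vector $e_1$ is the normal of the scattering plane, and $e_2=e_1\times\hat p$ for a photon moving in the direction $\hat p$.

The nonzero tree-level amplitudes are \cite{Barker,Boccaletti,RWM1}
\begin{align}\label{eq:amp}
 M_{1111}=M_{2222}&=-M_0\,(9+6c^2+c^4)\,,\nonumber\\
 M_{1122}=M_{2211}&=-M_0\,(-7+6c^2+c^4)\,,\nonumber\\
 M_{1212}=M_{2121}&=-M_0\,(8+4c+4c^3)\,,\nonumber\\
 M_{1221}=M_{2112}&=-M_0\,(8-4c-4c^3)\,,
\end{align}
with $M_0=8\pi GE^2/\sin^2\theta$. We regard $M$ as an operator on the polarization space. For an initial density matrix $\rho$, the differential cross section (DCS) summed over the final polarizations is $\tr(\rho M^\dagger M)/(256\pi^2E^2)$.

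The eigenvectors of $M$ are the Bell states $\Psi^\pm=(\ket{12}\pm\ket{21})/\sqrt2$ and $\Phi^\pm=(\ket{11}\pm\ket{22})/\sqrt2$. In terms of the helicity states $\ket{\pm}=(\ket{2}\pm i\ket{1})/\sqrt2$, the eigenvectors and the eigenvalues of $-M/(16M_0)$ are
\begin{equation}\label{eq:bell}
\begin{array}{ll}
 \Psi^+\propto\ket{{+}{+}}-\ket{{-}{-}}:\quad & 1\,,\\
 \Phi^-\propto\ket{{+}{+}}+\ket{{-}{-}}: & 1\,,\\
 \Phi^+\propto\ket{{+}{-}}+\ket{{-}{+}}: & x^4+y^4\,,\\
 \Psi^-\propto\ket{{+}{-}}-\ket{{-}{+}}: & x^4-y^4\,.
\end{array}
\end{equation}
The helicity assignment is checked independently in the first Appendix.

The initial state is prepared before the scattering plane is known. We therefore fix the basis in the plane of azimuth $\phi=0$. The plane of azimuth $\phi$ is reached by the rotation $e^{-i\phi(h_1-h_2)}$, where $h_1$ and $h_2$ are the helicities. Let $\Pi$ be the projector onto equal helicities and $Y=\ket{{+}{-}}\bra{{-}{+}}$. Squaring the eigenvalues (\ref{eq:bell}) and rotating, we obtain
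\begin{align}\label{eq:dcs}
 \frac{d\sigma}{d\Omega}=\sigma_0\tr\rho\,\big[&\Pi+m(1-\Pi)\nonumber\\
 &+d\,(e^{-4i\phi}Y+e^{4i\phi}Y^\dagger)\big]\,,
\end{align}
where
\begin{equation}
 \sigma_0=\frac{64\,l_P^4}{\lambda^2\sin^4\theta}\,,\quad m=x^8+y^8\,,\quad d=2x^4y^4\,.
\end{equation}
Here $l_P$ is the Planck length and $\lambda=1/E$.

A detector that is blind to polarization is described by a nonzero weight $w(\theta,\phi)\ge0$ that vanishes near the beam axis. The DCS itself corresponds to a delta function. The measured cross section is $\sigma=\tr\rho W$, with
\begin{equation}\label{eq:W}
 W=A\,\Pi+B\,(1-\Pi)+D\,Y+D^*Y^\dagger
\end{equation}
and
\begin{equation}
 (A,B,D)=\int d\Omega\;w\,\sigma_0\,(1,\,m,\,d\,e^{-4i\phi})\,.
\end{equation}

We will need two inequalities between these numbers. Clearly $d\le m$. Furthermore, $x+y=1$, and pairing the terms $k$ and $8-k$ gives
\begin{equation}
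 1-m=\sum_{k=1}^{7}\binom{8}{k}x^ky^{8-k}\ge254\,x^4y^4=127\,d\,.
\end{equation}
Hence, for every detector,
\begin{equation}\label{eq:127}
 |D|\le B\,,\qquad 127\,|D|\le A-B\,.
\end{equation}
Both are equalities for the DCS at $\theta=\pi/2$.

\section{Entangled photons}

We measure entanglement by the concurrence $C$ \cite{Wootters}. For a pure state, $C=2|\psi_{11}\psi_{22}-\psi_{12}\psi_{21}|$. For a mixed state, $C$ is the minimum of the average concurrence over all decompositions into pure states. It vanishes exactly for separable states.

We use the known bound \cite{Verstraete}
\begin{equation}\label{eq:fid}
 \bra{\beta}\rho\ket{\beta}\le\tfrac12(1+C)
\end{equation}
for any maximally entangled state $\beta$. For a pure state with Schmidt coefficients $a_1,a_2$, it holds because the overlap is at most $(a_1+a_2)^2/2$ and $C=2a_1a_2$. It extends to mixed states through an optimal decomposition.

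Consider an operator $W$ whose eigenvectors $\beta_k$ form a Bell basis, with eigenvalues $w_1\ge w_2\ge w_3\ge w_4$. Then
\[
 \tr\rho W\le w_2+(w_1-w_2)\bra{\beta_1}\rho\ket{\beta_1}\,.
\]
Applying (\ref{eq:fid}) to this inequality and to its counterpart for $-W$, we find
\begin{align}\label{eq:lemma}
 \tr\rho W&\le\tfrac12(w_1+w_2)+\tfrac12C\,(w_1-w_2)\,,\nonumber\\
 \tr\rho W&\ge\tfrac12(w_3+w_4)-\tfrac12C\,(w_3-w_4)\,.
\end{align}

These bounds are attained. The phases of the $\beta_k$ can be chosen such that $\sum_k\psi_k\beta_k$ has the concurrence $|\sum_k\psi_k^2|$ \cite{Wootters}. The state
\[
 \sqrt{(1+C)/2}\;\beta_1+i\sqrt{(1-C)/2}\;\beta_2
\]
therefore has the concurrence $C$, and it saturates the upper bound. The same state with $\beta_4,\beta_3$ in place of $\beta_1,\beta_2$ saturates the lower bound. The pure states of given concurrence form a connected set, so all intermediate values occur as well.

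A change of the phase of $\ket{+}$ for the first photon makes $D$ real and non-negative. The operator (\ref{eq:W}) is then diagonal in the Bell basis (\ref{eq:bell}). By (\ref{eq:127}), its ordered eigenvalues are $A$, $A$, $B+|D|$ and $B-|D|$. Hence the cross sections of the states with concurrence $C$ fill exactly the interval
\begin{equation}\label{eq:main}
 B-C\,|D|\;\le\;\sigma\;\le\;A\,.
\end{equation}
For the DCS, this reads
\begin{equation}\label{eq:maindcs}
 x^8+y^8-2C\,x^4y^4\le\frac{1}{\sigma_0}\frac{d\sigma}{d\Omega}\le1\,.
\end{equation}
The same holds with the negativity $\|\rho^{T_2}\|_1-1$ in place of $C$, since it also obeys (\ref{eq:fid}) and equals $C$ for pure states \cite{Verstraete}.

The upper end of the interval does not depend on $C$. The product state $\ket{{+}{+}}$ has the same DCS as $\Psi^+$ at every angle, and no state has a larger one. Thus entanglement cannot enhance the scattering.

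The lower end does depend on $C$. No separable state has a cross section below $B$, the value for $\ket{{+}{-}}$. If $D\neq0$, a smaller measured value certifies the concurrence $C\ge(B-\sigma)/|D|$. For the DCS, the largest relative suppression is
\begin{equation}
 \frac{d}{m}=\frac{2\tan^8(\theta/2)}{1+\tan^{16}(\theta/2)}\,,
\end{equation}
which is reached by $\Psi^-$. It equals one at right angles, where
\begin{equation}
 \frac{1-C}{128}\le\frac{1}{\sigma_0}\frac{d\sigma}{d\Omega}\le1\,.
\end{equation}

For comparison, the states $\cos\alpha\ket{12}+e^{i\vartheta}\sin\alpha\ket{21}$ of \cite{RWM1} have the DCS $\sigma_0(1+\sin2\alpha\cos\vartheta)/2$ at right angles. This leaves the separable range only if $\sin2\alpha\cos\vartheta<-63/64$.

Finally, $D=0$ for every detector that is symmetric about the beam axis. Then $\sigma=B+(A-B)\tr\rho\Pi$, which is the same for $\rho$ and for the separable state
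\begin{equation}\label{eq:deph}
 \rho_{\rm diag}=\sum_{h_1,h_2}\rho_{h_1h_2,h_1h_2}\ket{h_1h_2}\bra{h_1h_2}\,.
\end{equation}
The effect of entanglement can only be seen by resolving the azimuth.

\section{Entangled beams}

We now put $N_a\ge1$ photons into the mode $p_1$ and $N_b\ge1$ photons into the mode $p_2$, in an arbitrary joint polarization state. The outgoing modes are initially empty. At lowest order, a scattering event removes one photon from each beam. The rate is therefore proportional to the expectation value of
\begin{equation}
 R=\sum_{h,k,h',k'} W_{h'k',hk}\,a^\dagger_{h'}b^\dagger_{k'}a_hb_k\,,
\end{equation}
where $a_h$ and $b_k$ annihilate photons of helicity $h$ and $k$. This is the sum of $W$ over all pairs, and we define the cross section per pair as $\sigma=\langle R\rangle/(N_aN_b)$.

Since $W\le A$, we have $\sigma\le A$ for all states. For a product of two beam states, $\sigma$ is the two-photon cross section of the product of the one-photon polarization matrices. Hence $\sigma\ge B$ for all states that are separable between the beams, whatever the entanglement within each beam. Both values are reached by circularly polarized beams. It remains to find the largest relative suppression
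\begin{equation}
 \delta=1-\min_\rho\sigma/B\,.
\end{equation}
For two photons, $\delta=|D|/B$. In the following, we assume $N=N_a+N_b\ge3$.

The Stokes operators $S^a_z=(a_+^\dagger a_+-a_-^\dagger a_-)/2$ and $S^a_\pm=a_\pm^\dagger a_\mp$ form a spin $N_a/2$, and likewise for the second beam. With $D$ made non-negative as before,
\begin{equation}\label{eq:H}
 H:=R-BN_aN_b=(A-B)K+|D|X\,,
\end{equation}
where
\begin{equation}
 K=\tfrac12N_aN_b+2S_z^aS_z^b\,,\quad X=S_+^aS_-^b+S_-^aS_+^b\,.
\end{equation}
The operator $K$ counts the pairs of equal helicity, and $X$ swaps the helicities of a pair. The lowest eigenvalue of $H$ is $-\delta BN_aN_b$.

We label the Fock states as $\ket{n_{a+},n_{a-};n_{b+},n_{b-}}$. The kernel of $K$ is spanned by $\Omega_1=\ket{N_a,0;0,N_b}$ and $\Omega_2=\ket{0,N_a;N_b,0}$, and
\begin{align}\label{eq:XO}
 X\Omega_1&=\sqrt{N_aN_b}\,\ket{N_a-1,1;1,N_b-1}\,,\nonumber\\
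 X\Omega_2&=\sqrt{N_aN_b}\,\ket{1,N_a-1;N_b-1,1}\,.
\end{align}
Both of these states have $K=N-2$. They are orthogonal, except for $N_a=N_b=2$, where they coincide. We set $\kappa=2$ in this case and $\kappa=1$ otherwise. Over the normalized states $\Omega$ in the kernel of $K$, the maximum of $\|X\Omega\|^2$ is then $\kappa N_aN_b$.

We choose a maximizing $\Omega$ and restrict $H$ to the span of $\Omega$ and $X\Omega$. This gives the matrix
\begin{equation}
 \begin{pmatrix}0&V\\V&\Delta\end{pmatrix},\qquad
 \begin{aligned}V^2&=\kappa N_aN_b|D|^2\,,\\ \Delta&=(A-B)(N-2)\,.\end{aligned}
\end{equation}
Its lower eigenvalue $-\epsilon$ obeys $\epsilon=V^2/(\Delta+\epsilon)$ with $\epsilon\ge0$. Hence $\epsilon\le V^2/\Delta$, and in turn
\[
 \epsilon\ge\frac{V^2/\Delta}{1+V^2/\Delta^2}\,.
\]
From (\ref{eq:127}) and $\kappa N_aN_b/(N-2)^2\le9/4$, we get $V^2/\Delta^2<2\times10^{-4}$. So the lowest eigenvalue of $H$ is at most $-0.9998\,V^2/\Delta$.

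In the second Appendix, we show that no state does appreciably better, namely that $H\ge-(127/125)V^2/\Delta$. Together, these estimates give
\begin{equation}\label{eq:beams}
\begin{gathered}
 0.9998\,\delta_0\le\delta\le1.016\,\delta_0\,,\\
 \delta_0=\frac{\kappa}{N-2}\,\frac{|D|^2}{B(A-B)}\,,
\end{gathered}
\end{equation}
for all photon numbers with $N\ge3$ and all detectors. With (\ref{eq:127}), it follows that
\begin{equation}\label{eq:125}
 \delta\le\frac{\kappa}{125\,(N-2)}\le\frac{1}{125}\,.
\end{equation}

At right angles, entanglement can switch off the scattering of two photons completely. With a single additional photon, the best possible suppression drops to about $0.8\%$. Since $R$ conserves $N_a$ and $N_b$, states of indefinite photon number, such as macroscopic Bell states \cite{Iskhakov}, obey the bounds sector by sector.

\section{Comparison with QED}

In this section, we ask which of these findings are special to gravity. At low energies, heavy charged particles induce the interaction
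\begin{equation}
 \mathcal L_I=g_1(F_{\mu\nu}F^{\mu\nu})^2+g_2(F_{\mu\nu}\tilde F^{\mu\nu})^2\,.
\end{equation}
The ratio $g_1:g_2$ is $4:7$ in QED and $7:1$ in scalar QED \cite{Dunne}. We write $g=g_1+g_2$ and $f=g_2-g_1$, and assume $g>0$.

Up to a common factor, the amplitudes for ${+}{+}\to{+}{+}$, ${+}{-}\to{+}{-}$, ${+}{-}\to{-}{+}$ and ${+}{+}\to{-}{-}$ are $gs^2$, $gu^2$, $gt^2$ and $-f(s^2+t^2+u^2)$, and those with a single helicity flip vanish (see, e.g., \cite{Henriksson}). Thus $M$ is again diagonal in the basis (\ref{eq:bell}), with eigenvalues proportional to
\begin{equation}\label{eq:qed}
\begin{array}{ll}
 \Psi^+:\ 2g+f(3+c^2)\,,\quad&\Phi^+:\ g(1+c^2)\,,\\
 \Phi^-:\ 2g-f(3+c^2)\,,&\Psi^-:\ 2gc\,.
\end{array}
\end{equation}
For $g:f=11:3$, the entries for $\Psi^\pm$ agree with the QED amplitudes used in \cite{RWM1}.

The largest modulus in (\ref{eq:qed}) is $2g+|f|(3+c^2)$, and it is degenerate exactly when $f=0$. By (\ref{eq:lemma}), entanglement can therefore raise the DCS above all separable values if and only if the interaction violates helicity conservation. In QED at right angles, $w_1:w_2=31^2:13^2$, and the best state of concurrence $C$ exceeds the best separable state by the factor
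\begin{equation}
 1+\frac{396}{565}\,C\approx1+0.70\,C\,.
\end{equation}
So the enhancement for $\Psi^+$ is an effect of entanglement in QED, although it is not one in PQG.

It was suggested in \cite{RWM1,RWM2} that $\Psi^+$ scatters more than $\Psi^-$ for any interaction of sufficiently short range. Equation (\ref{eq:qed}) gives a counterexample. In scalar QED, $g:f=8:-6$, and the two amplitudes have moduli in the ratio $(2+6c^2):16|c|$. The order is reversed for all angles with $|c|>(4-\sqrt{13})/3\approx0.13$.

At higher energies or higher orders, $W$ need not be diagonal in a Bell basis. The exact bounds can still be found. Let $W$ describe any finite rate for which the interaction and the detector are symmetric under reflection in a plane through the beam axis. This includes the DCS of every parity-conserving theory. The reflection leaves $\ket{11}$ and $\ket{22}$ unchanged and reverses the sign of $\ket{12}$ and $\ket{21}$, so $W$ splits into two $2\times2$ blocks.

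Let the first block have the diagonal entries $\alpha_1,\alpha_2$ and an off-diagonal entry of modulus $\gamma$. Primes refer to the second block. For $\nu\ge\nu_*:=\max(\alpha_1,\alpha_2,\alpha_1',\alpha_2')$, we define
\begin{align}
 r(\nu)&=\sqrt{(\nu-\alpha_1)(\nu-\alpha_2)}\,,\nonumber\\
 r'(\nu)&=\sqrt{(\nu-\alpha_1')(\nu-\alpha_2')}\,,\nonumber\\
 \mu(\nu)&=\max\{0,\,\gamma-r(\nu),\,\gamma'-r'(\nu)\}\,.
\end{align}
Let $\nu_0$ be the smallest $\nu\ge\nu_*$ with $r+r'\ge\gamma+\gamma'$. As shown in the third Appendix,
\begin{equation}\label{eq:general}
 \max_{C(\rho)\le C}\tr\rho W=\min_{\nu\ge\nu_0}\big[\nu+C\mu(\nu)\big]\,.
\end{equation}
In particular, $\nu_0$ is the maximum over separable states. The minimum of $\tr\rho W$ follows by replacing $W$ with $-W$. This gives the limits of the effect of entanglement for general states, as asked for in \cite{RWM2}.

\section{Interpretation}

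We now return to gravity and interpret the results in terms of interference and in terms of forces. By (\ref{eq:dcs}), the only coherence of $\rho$ that matters is the one between $\ket{{+}{-}}$ and $\ket{{-}{+}}$. The photon of positive helicity can reach a given direction from either beam, by a deflection through $\theta$ or through $\pi-\theta$. The two amplitudes, $x^4$ and $y^4$, interfere as in Mott scattering \cite{Mott}.

In contrast, $\ket{{+}{+}}$ and $\ket{{-}{-}}$ never lead to the same final state. The state $\Psi^+$ scatters strongly only because its helicities are equal, which is a classical correlation.

The same picture explains (\ref{eq:beams}). Weak scattering requires beams of opposite helicity, and interference requires a component in which one pair is swapped. That component contains $N-2$ pairs of equal helicity, which scatter strongly. Only for $N=2$ does the swap come at no cost.

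To see whether entanglement changes the force between distant photons, we consider wave packets. Let their momentum profiles $\chi_1$ and $\chi_2$ be smooth, with compact supports in $p_z>0$ and $p_z<0$, respectively. We choose the phases of the helicity states smoothly on both half spaces. The helicities are in the state $\rho$, and the first packet is displaced by a transverse vector $\mathbf b$.

Let $\mathbf P$ be the transverse momentum of the photons with $p_z>0$, and let $S=1+iT$. At first order in $G$, the mean momentum transfer is $i\langle[\mathbf P,T]\rangle$ \cite{KMOC}. Explicitly,
\begin{align}\label{eq:kick}
 \Delta\mathbf P_\rho={}&i\sum\rho_{hk,h'k'}\int\prod_{j=1}^4d\tilde p_j\;\mathbf q_\perp\,e^{i\mathbf b\cdot\mathbf q_\perp}M_{hk\to h'k'}\nonumber\\
 &\times(2\pi)^4\delta^{(4)}(p_1+p_2-p_3-p_4)\nonumber\\
 &\times\chi_1^*(p_3)\chi_2^*(p_4)\chi_1(p_1)\chi_2(p_2)\,,
\end{align}
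where $q=p_3-p_1$ and $d\tilde p$ is the invariant measure.

The terms with $h'k'=hk$ contain the pole $1/t$, which is integrable here because of the factor $\mathbf q_\perp$. This pole gives the classical attraction, which falls as $1/|\mathbf b|$ \cite{Tolman,tHooft}. These terms are the same for $\rho$ and for the separable state (\ref{eq:deph}).

By helicity conservation, the only other terms are the swap ${+}{-}\to{-}{+}$ and its reverse. The first Appendix shows that their $t$-channel diagram vanishes identically, so they contain only the propagators $1/s$ and $1/u$. On the support of the integrand, $p_1$ and $p_3$ lie in one half space and $p_2$ and $p_4$ in the other. Hence $s$ and $u$ stay away from zero, and the swap amplitudes are smooth there.

We use the delta function to eliminate $\mathbf p_4$ and $q_z$. This is regular, because
\begin{equation}
 \frac{\partial}{\partial q_z}\big(|\mathbf p_1+\mathbf q|+|\mathbf p_2-\mathbf q|\big)=\frac{p_{3z}}{|\mathbf p_3|}-\frac{p_{4z}}{|\mathbf p_4|}>0\,.
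\end{equation}
After the integration over $\mathbf p_1$ and $\mathbf p_2$, each swap term is the Fourier transform of a smooth function of $\mathbf q_\perp$ with compact support. Repeated integration by parts then gives, for every $n$,
\begin{equation}\label{eq:decay}
 \big|\Delta\mathbf P_\rho-\Delta\mathbf P_{\rho_{\rm diag}}\big|\le\frac{G\,k_n}{|\mathbf b|^{n}}\,,
\end{equation}
where $k_n$ depends on the profiles but not on $\rho$ or $\mathbf b$. At this order, every term of the force that falls as a power of the distance is reproduced by classically correlated photons.

\section{Conclusions}

The dependence of the gravitational photon-photon cross section on the phase and the weights of a superposition was found in \cite{RWM1}, and it was related to rotational symmetry in \cite{RWM2}. Our expressions reproduce the cross sections of these works. By comparing with all separable states, we have isolated the part that is due to entanglement and determined its largest size. In PQG at tree level, this part is never an enhancement. It is a suppression that requires azimuthal resolution, stays below one percent for three or more photons, and does not affect the long-range force.

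Entangled initial states have also been studied as a means to control molecular collisions \cite{Gong,Devolder}. In \cite{Aoude}, witnesses are constructed from amplitudes to certify the entanglement that a collision produces, whereas (\ref{eq:main}) concerns the entanglement of the incoming photons. A helicity-dependent gravitational phase between light pulses was computed in \cite{Stefanov}. It is diagonal in the helicities, which is consistent with (\ref{eq:decay}).

Several of our tools come from quantum information theory. The use of affine bounds to relate an expectation value to an entanglement measure follows \cite{Guehne,Eisert}. The quantity $\delta$ is a normalized entanglement gap in the sense of \cite{Dowling}. That it should decrease with the photon number is expected from the monogamy of entanglement \cite{Coffman}. Equation (\ref{eq:beams}) gives its value.

Our explicit gravitational results hold at leading order in $G$, and the cross sections are far too small to be measured. Equation (\ref{eq:general}) remains valid for finite inclusive rates at higher orders, but we have not computed $W$ there. It would be interesting to know whether a long-range effect of entanglement appears at order $G^2$, where the exchange of two particles can swap the helicities.

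\section{Appendix: The helicity amplitudes in PQG}

The helicity form of the amplitudes is known \cite{Grisaru}. We recall the part of its derivation that is used above. We take all momenta as incoming, which reverses the helicity labels of the outgoing photons.

The Maxwell stress tensor is bilinear in the self-dual and the anti-self-dual part of the field strength. Hence the photon-photon-graviton vertex vanishes for two photons of equal helicity, for any graviton momentum. This implies helicity conservation.

For a photon $i$ of negative helicity and a photon $j$ of positive helicity, the vertex is proportional to the traceless tensor $\langle i|\gamma^\mu|j]\langle i|\gamma^\nu|j]$ in spinor-helicity notation. We join two such vertices by the graviton propagator and use the Fierz identity. If $i,k$ have negative and $j,l$ have positive helicity, we find in any frame
\begin{equation}\label{eq:spinor}
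 M\propto G\,\langle ik\rangle^2[jl]^2\left(\frac{1}{s_{ij}}+\frac{1}{s_{il}}\right),
\end{equation}
with $s_{ij}=(p_i+p_j)^2$. Thus $|M|\propto|s_{ik}|^4/|stu|$.

For ${+}{+}\to{+}{+}$, ${+}{-}\to{+}{-}$ and ${+}{-}\to{-}{+}$, the invariant $s_{ik}$ is $s$, $u$ and $t$, respectively. The moduli are in the ratio $1:x^4:y^4$, in agreement with (\ref{eq:bell}). For the swap, the two propagators in (\ref{eq:spinor}) are $1/s$ and $1/u$.

\section{Appendix: The bound for many photons}

Here we derive the lower bound on the operator $H$ in (\ref{eq:H}), for $N\ge3$. Let $N_<$ and $N_>$ be the smaller and the larger of $N_a$ and $N_b$. The addition of angular momenta gives $2\,\mathbf S^a\cdot\mathbf S^b\ge-N_<(N_>/2+1)$, and therefore
\begin{equation}\label{eq:KX}
 K+X=\tfrac12N_aN_b+2\,\mathbf S^a\cdot\mathbf S^b\ge-N_<\,.
\end{equation}

Every nonzero eigenvalue of $K=n_{a+}n_{b+}+n_{a-}n_{b-}$ is at least $N_<$. Indeed, if one beam contains only one helicity, $K$ is a multiple of the photon number of that beam. Otherwise all four occupation numbers are positive, and $nn'\ge n+n'-1$ gives $K\ge N-2\ge N_<$.

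For any vector $\psi_\perp$ orthogonal to the kernel of $K$, Eq.~(\ref{eq:KX}) thus implies $\bra{\psi_\perp}X\ket{\psi_\perp}\ge-2\bra{\psi_\perp}K\ket{\psi_\perp}$. It follows that
\begin{equation}\label{eq:perp}
 \bra{\psi_\perp}H\ket{\psi_\perp}\ge\Gamma\bra{\psi_\perp}K\ket{\psi_\perp}\,,
\end{equation}
where, by (\ref{eq:127}),
\begin{equation}
 \Gamma=A-B-2|D|\ge\tfrac{125}{127}(A-B)>0\,.
\end{equation}

We decompose a normalized state as $\psi=\psi_0+\psi_\perp$ with $K\psi_0=0$. By (\ref{eq:XO}), $X\psi_0$ lies in the eigenspace $K=N-2$. Hence $\bra{\psi_0}H\ket{\psi_0}=0$, and $|D|\,\|X\psi_0\|\le V$. Let $\ell$ be the norm of the component of $\psi_\perp$ in this eigenspace. The Cauchy-Schwarz inequality and (\ref{eq:perp}) give
\begin{align}
 \bra{\psi}H\ket{\psi}&\ge-2V\ell+\Gamma(N-2)\,\ell^2\nonumber\\
 &\ge-\frac{V^2}{\Gamma(N-2)}\ge-\frac{127}{125}\,\frac{V^2}{\Delta}\,.
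\end{align}
Dividing by $BN_aN_b$ yields the upper bound on $\delta$ in (\ref{eq:beams}).

\section{Appendix: The bound for general interactions}

Here we derive (\ref{eq:general}). For a vector $\psi$, not necessarily normalized, let $v=|\psi_{11}\psi_{22}|$ and $v'=|\psi_{12}\psi_{21}|$. For $\nu\ge\nu_*$, the inequality of the arithmetic and geometric means and the triangle inequality give
\begin{align}
 \bra{\psi}W-\nu\ket{\psi}&\le2(\gamma-r)\,v+2(\gamma'-r')\,v'\,,\label{eq:g1}\\
 C(\psi)&\ge2|v-v'|\,.\label{eq:g2}
\end{align}
For $v\ge v'$, the right-hand side of (\ref{eq:g1}) equals
\[
 2(\gamma-r)(v-v')+2(\gamma+\gamma'-r-r')\,v'\,.
\]
The functions $r$ and $r'$ are increasing, so this is at most $\mu(\nu)C(\psi)$ for all $\nu\ge\nu_0$. The case $v'\ge v$ is symmetric. Averaging over an optimal decomposition, we obtain $\tr\rho W\le\nu+\mu(\nu)C(\rho)$ for all states. This proves that the left-hand side of (\ref{eq:general}), which we call $U(C)$, does not exceed the right-hand side.

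For the converse, note that the concurrence is convex and continuous on the compact set of states. Hence $U$ is concave, non-decreasing and upper semicontinuous. It is therefore the infimum of its affine upper bounds $\nu+\bar\mu C$ with $\bar\mu\ge0$. It suffices to show that each of them has $\nu\ge\nu_0$ and $\bar\mu\ge\mu(\nu)$.

By homogeneity, such a bound implies $\bra{\psi}W-\nu\ket{\psi}\le\bar\mu\,C(\psi)$ for all vectors $\psi$. The four basis states give $\nu\ge\nu_*$. Suppose that $\nu>\nu_*$, and let $v,v'\ge0$ be arbitrary. We choose the moduli of the components such that $(\nu-\alpha_1)|\psi_{11}|^2=(\nu-\alpha_2)|\psi_{22}|^2$, and likewise in the second block. We choose the relative phase within each block to maximize its off-diagonal term, which makes (\ref{eq:g1}) an equality. The common phase of one block is still free, and we use it to make (\ref{eq:g2}) an equality. Hence
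\begin{equation}
 (\gamma-r)\,v+(\gamma'-r')\,v'\le\bar\mu\,|v-v'|\,.
\end{equation}
The choice $v=v'$ gives $\nu\ge\nu_0$. The choices $v=0$ and $v'=0$ give $\bar\mu\ge\mu(\nu)$. If $\nu=\nu_*$, we apply the argument to slightly larger $\nu$ and take the limit. This completes the derivation.

\end{document}
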